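# Bound-state-free Förster resonant shielding of two-species mixtures of ultracold molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static electric field and one microwave can shield a single species of polar molecule without field-linked bound states or photon-changing collisions [Wang, arXiv:2601.21928]. We show that the same two fields can do this for a mixture of two different species. The static field tunes one rotational transition of each species into an interspecies Förster resonance. The microwave then makes both mean dipoles precess on the same magic-angle cone, which cancels the first-order dipolar interaction in all three collision channels. Within the rotating-wave model of the near-resonant levels, we prove three results. Suitable fields exist for any two polar rigid rotors whose products of dipole moment and rotational constant differ. The shielded surface binds no cluster of any size or composition. Loss from any fixed number of trapped molecules, including three-body loss, is exponentially small in the sixth root of the Rabi frequency. The last two results also apply to the single-species scheme. We give working points for NaCs+NaRb, NaCs+KAg and a vibrational mixture of NaCs, with static fields of 1.2–3.3 kV/cm and Rabi frequencies below 25 MHz.

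---

*Introduction*— Shielding by static (dc) [1] and microwave (ac) [2] electric fields has made it possible to cool polar molecules to Bose–Einstein condensation [3]. A dense gas needs a shield that supports no field-linked (FL) bound states [4], since these allow three-body recombination [5]. Two microwaves can remove the FL states, but collisions that transfer photons between the two fields then dominate the loss [6]. A dc field and one circular microwave also cancel the dipole-dipole interaction (DDI) [7], and they have no beat frequency. Wang [8] and Ho *et al.* [9] combined this cancellation with a Förster resonance, and Ref. [8] predicts elastic-to-loss ratios $\gtrsim10^6$ for NaCs. Later work treats other polarizations [10] and a microwave-only alternative [11].

These schemes protect one component. A mixture of $A$ and $B$ needs the same fields to shield $AA$, $AB$ and $BB$ collisions. The proposals known to us use hyperfine [12] or vibrational [13–15] states of one chemical species, whose rotational frequencies are already close. Jóźwiak *et al.* [14] avoid FL states in all three channels by using two microwave frequencies. Mukherjee and Tomza [15] shield two vibrational states with one microwave placed between their transitions, but find FL states in all three channels for NaCs. They also study a two-frequency version.

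Here we extend the scheme of Ref. [8] to chemically distinct species, without adding a field. Two ingredients are borrowed from atoms: magic-angle rotation of dipoles [16] and interspecies Förster resonances of Rydberg states [17]. We also strengthen the single-species result. Reference [8] infers the suppression of three-body loss from the absence of two-body FL states. We exclude clusters of every size, with the nonadditive forces [18] included, and we bound the few-body loss directly.

*Shielding scheme*— Species $a=A,B$ is a rigid rotor with rotational constant $b_a$ and dipole moment $d_a$. We set $4\pi\epsilon_0=1$ and write $|\tilde N,m\rangle$ for the eigenstates in a field ${\rm E}_{\rm dc}\hat z$.

For each species we choose a transition of frequency $\omega_a({\rm E}_{\rm dc})$ between an $m=0$ level $|g\rangle$ and an $m=\pm1$ doublet. A $\sigma^+$ microwave of frequency $\omega$ couples $|g\rangle$ to one member $|e\rangle$ of the doublet and leaves the other, $|\bar e\rangle$, dark. We call the transition *ascending* if $|g\rangle$ is the lower level and *descending* otherwise. The static dipoles are $d_g$ and $d_e$, the transition dipole is $d_t>0$, and $\hbar\Omega=d_t{\rm E}_{\rm ac}$. Species labels are omitted where possible.

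As in the analytic model of Ref. [8], we keep only the near-resonant levels and make the rotating-wave approximation. All theorems below refer to this model. One molecule has the Hamiltonian

$$
h=\frac{\hbar\Omega}{2}\big(|g\rangle\langle e|+|e\rangle\langle g|\big)-\hbar\Delta\big(|e\rangle\langle e|+|\bar e\rangle\langle\bar e|\big)-\frac{\hbar\Omega\tau}{2}.\tag{1}
$$

Here $\Delta=\pm(\omega-\omega_a)$, with the upper sign for an ascending transition, and $\tau>0$ is defined by

$$
\Delta=\tfrac12\Omega(\tau^{-1}-\tau).\tag{2}
$$

The highest eigenstate has zero energy and is $|+\rangle=c|g\rangle+s|e\rangle$, where $c=(1+\tau^2)^{-1/2}$ and $s=\tau c$. The dark state lies below it by $\delta_a=\hbar\Omega/2\tau$. The state $|-\rangle=-s|g\rangle+c|e\rangle$ lies lower still. All molecules are prepared in $|+\rangle$.

The DDI of a pair is $W(\hat{\boldsymbol r})/r^3$, with the matrix $W$ derived in App. A. Its first-order part is

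$$
\langle ++|W|++\rangle=G_{ab}(1-3\cos^2\theta),\qquad G_{ab}=p_ap_b-q_aq_b,\tag{3}
$$

where $\theta$ is the angle between $\boldsymbol r$ and $\hat z$. The mean dipole has a static component $p=c^2d_g+s^2d_e$ and a rotating component of length $\sqrt2q$, with $q=cs\,d_t$.

Equation (3) shows that two conditions cancel all three interactions. If $p_A=\sigma q_A$ and $p_B=\sigma q_B$ with a common sign $\sigma=\pm1$, then

$$
G_{AA}=G_{AB}=G_{BB}=0.
$$

The two mean dipoles are then parallel and rotate at the magic angle to the $z$ axis. The common sign is essential, since opposite signs give $G_{AB}=-2q_Aq_B$. For each species the condition reads

$$
d_e\tau^2-\sigma d_t\tau+d_g=0.\tag{4}
$$

Given a positive root, Eq. (2) defines a straight line $\omega=\omega_a+\kappa_a{\rm E}_{\rm ac}$, with $\kappa_a=\pm d_t(\tau^{-1}-\tau)/2\hbar$. The lines of the two species meet at

$$
{\rm E}_{\rm ac}=\frac{\omega_B-\omega_A}{\kappa_A-\kappa_B},\qquad
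\omega=\frac{\kappa_A\omega_B-\kappa_B\omega_A}{\kappa_A-\kappa_B}.\tag{5}
$$

A modest microwave therefore suffices if the dc field brings $\omega_A$ close to $\omega_B$. This is the interspecies Förster resonance. It allows unlike molecules to exchange a rotational quantum, which shields them at second order.

When both transitions are ascending, or both descending, we also require

$$
(d_e-d_g)_A\,(d_e-d_g)_B>-d_{t,A}\,d_{t,B}.\tag{6}
$$

We call a setting *compensated* if it meets this requirement and Eq. (4) holds for both species with the same $\sigma$.

The two species may use different rotational levels, so their rotational constants need not be close.

**Theorem 1.** *Let $A$ and $B$ be polar rigid rotors with $d_Ab_A\ne d_Bb_B$. One can choose a transition in each such that, for every sufficiently small ${\rm E}_{\rm ac}>0$, some ${\rm E}_{\rm dc}$ and $\omega$ give a compensated setting. The dc field stays in a fixed compact interval of positive values as ${\rm E}_{\rm ac}\to0$.*

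The proof is in App. B. It uses high rotational levels and does not control the distance to the omitted levels, which must be checked for each pair. In the examples below, $\tilde N\le2$ is enough.

*Results*— For any collection of molecules let

$$
D=\sum_ih_i,\qquad V=\sum_{i<j}W_{ij}/r_{ij}^3 .
$$

The shielded surface $U$ is the largest eigenvalue of $D+V$ at fixed positions. It contains all orders of the DDI and all nonadditive forces. By an FL state we mean a negative-energy state whose internal part follows this surface.

For a pair, let $w(\theta)$ be the norm of the part of $W|++\rangle$ orthogonal to $|++\rangle$, and let $w_0=\min_\theta w(\theta)$. Appendix A shows that $w_0>0$ in all three channels at a compensated setting, so no direction of approach is unshielded. Let $\mu$ be the reduced mass, $\bar\delta=\|D\|$ and $M=3\max\|W\|$.

**Theorem 2.** *(a) At a compensated setting, $U\ge0$ for every configuration of any numbers of $A$ and $B$ molecules. There is no FL state of any size or composition.*

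*(b) For any pair, compensated or not,*

$$
U\ge\frac{G_{ab}(1-3\cos^2\theta)}{r^3}+\frac{w_0^2}{r^3(\bar\delta r^3+M)}.\tag{7}
$$

*The pair has no FL state if*

$$
|G_{ab}|\le\min\left\{\frac{\hbar^2R}{2^{1/4}\mu},\ \frac{w_0^2}{4M}\right\},\qquad R^4=\frac{2\mu w_0^2}{\hbar^2\bar\delta}.\tag{8}
$$

The proof is in App. A. Part (b) gives a conservative window around compensation in which all three channels remain free of two-body FL states. Within it, $\omega$ and ${\rm E}_{\rm ac}$ vary $\tau_A$ and $\tau_B$ independently, provided $\kappa_A\ne\kappa_B$. At simple roots of Eq. (4), each species can therefore be made dipolar or anti-dipolar independently of the other.

The remaining loss comes from nonadiabatic transitions and from tunneling to short range. For a pair with smallest gap $\delta=\min(\delta_a,\delta_b)$, define

$$
r_c=(w_0/\delta)^{1/3},\qquad \xi=\frac{r_c\sqrt{2\mu\delta}}{\hbar}\propto\Omega^{1/6},\qquad E_0=\delta/\xi^3 .\tag{9}
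$$

The second-order repulsion has a range of order $\xi^{1/2}r_c$ and an energy scale $E_0$. For more than two molecules, any one channel may be used to set these scales.

We consider a fixed number of molecules in state-independent harmonic traps. Let $\xi$ grow while the trap frequencies in units of $E_0/\hbar$, and all ratios of masses, gaps and dipoles, stay fixed. Let $K$ be the motional Hamiltonian with the second-order potential, defined in Eq. (C2). Take an eigenfunction $\psi_0$ of $K$ that is nondegenerate within its exchange-symmetry sector, such as the ground state for bosons.

**Theorem 3.** *At a compensated setting there are constants $C,\gamma>0$ and, for large $\xi$, normalized states $\Psi$ that tend to $\psi_0|+\cdots+\rangle$ and satisfy*

$$
1-|\langle\Psi|\Psi(t)\rangle|^2\le C\,\frac{E_0t}{\hbar}\,e^{-\gamma\xi}\qquad\text{for all }t\ge0.\tag{10}
$$

*Here $\Psi(t)$ evolves with all internal channels coupled. The dynamics is arbitrary where some $r_{ij}<r_c$, provided it does not increase the norm.*

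The proof, in App. C, uses optimal truncation as in exponential adiabatic theorems [19]. Equation (10) covers inelastic collisions, short-range absorption and, for three or more molecules, recombination. The constants depend on the number of molecules, on $\psi_0$ and on the fixed ratios. We have not evaluated them.

Theorems 2 and 3 also hold for the single-species schemes of Refs. [8,9]. There the extra levels $|\tilde0,0\rangle$ and $|\tilde2,0\rangle$ are created in pairs, so each can be assigned half of the Förster defect. Both then lie below $|+\rangle$. They change neither Eq. (3) nor the matrix elements used in App. A, and the proofs go through unchanged.

Tables I and II give three working points, evaluated by hand as described in App. D. We use the rounded constants $(b/2\pi\hbar,\,d)=(1.74\text{ GHz},4.6\text{ D})$ for NaCs, $(2.09\text{ GHz},3.2\text{ D})$ for NaRb and $(2.01\text{ GHz},8.5\text{ D})$ for KAg [20]. For NaCs in $v=1$ we lower the rotational constant by 7 MHz [14] and keep $d$ unchanged.

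**Table I.** Single-molecule data. Here $x=d{\rm E}_{\rm dc}/b$, the energies $\lambda$ are in units of $b$, and the dipoles are in units of $d$. Mixture 1 has $\sigma=+1$, and the others have $\sigma=-1$.

| Mixture | Species | $g$; $e$ | $x$ | $\lambda_g$ | $\lambda_e$ | $d_g$ | $d_e$ | $d_t$ | $\tau$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | $A$: NaCs, $v=0$ | (0,0); (1,1) | 1.5970 | −0.3750 | 1.8746 | 0.4212 | 0.1545 | 0.5428 | 2.36 |
| | $B$: NaCs, $v=1$ | (0,0); (1,1) | 1.6035 | −0.3777 | 1.8736 | 0.4223 | 0.1551 | 0.5426 | 1.17 |
| 2 | $A$: NaCs | (2,0); (1,−1) | 4.4051 | 6.5021 | 1.1286 | −0.2295 | 0.3603 | 0.1830 | 0.584 |
| | $B$: NaRb | (2,0); (1,−1) | 2.5513 | 6.1627 | 1.6876 | −0.1322 | 0.2356 | 0.2287 | 0.407 |
| 3 | $A$: NaCs | (2,0); (1,−1) | 1.7301 | 6.0731 | 1.8532 | −0.0865 | 0.1665 | 0.2441 | 0.295 |
| | $B$: KAg | (1,0); (2,1) | 2.7675 | 2.4381 | 6.0739 | −0.1789 | −0.0423 | 0.4541 | 0.410 |

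**Table II.** Compensated settings from Eq. (5). Triples refer to the $AA$, $AB$ and $BB$ channels.

| Mixture | ${\rm E}_{\rm dc}$ (kV/cm) | ${\rm E}_{\rm ac}$ (V/cm) | $\omega/2\pi$ (GHz) | $\Omega_{A,B}/2\pi$ (MHz) | $w_0$ (D²) | $\xi$ |
|---|---|---|---|---|---|---|
| 1 | 1.20 | 13 | 3.899 | 16, 16 | 1.8, 2.7, 3.0 | 10, 11, 13 |
| 2 | 3.31 | 23 | 9.345 | 9.6, 8.3 | 0.43, 0.34, 0.25 | 7, 6, 5 |
| 3 | 1.30 | 12 | 7.332 | 6.9, 24 | 0.41, 3.9, 5.4 | 7, 15, 20 |

The nearest omitted states that lie above the entrance threshold and couple directly to it are about 0.6, 0.5 and 0.1 GHz away, respectively. The largest gaps $\delta_a/2\pi\hbar$ are 7, 10 and 29 MHz, so the truncation is least accurate for mixture 3.

Omitted levels shift the working points. For example, they change $q$ by about 10% for NaCs in mixture 2. They do not introduce a third compensation condition, because Eq. (3) keeps its form for the full rotor (App. A). Uncertainties in the molecular constants also shift the required dc fields.

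For comparison, the NaCs setting of Ref. [8] with the detuning equal to 1.5 Förster defects has $\xi\approx12$. Mixture 1 has similar values in all three channels, and mixture 3 has larger values in two. We expect NaCs+NaRb to be less strongly shielded. These values of $\xi$ indicate the degree of adiabaticity and are not loss rates.

*Conclusions*— One dc field and one circular microwave can cancel the first-order DDI in every channel of a binary molecular mixture, leaving a repulsion in every direction. Within the near-resonant model this is possible for every pair of polar rigid rotors with $d_Ab_A\ne d_Bb_B$. The mixture has no FL clusters and no beat-frequency loss, and its few-body loss is exponentially small in $\xi$. The construction applies to Bose–Bose, Bose–Fermi and Fermi–Fermi mixtures. It suggests a route to sympathetic cooling between molecular species and to dual condensates such as NaCs+NaRb.

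We have not calculated rate coefficients, and we do not claim a larger elastic-to-loss ratio than Ref. [8] for a single species. Absolute rates at the settings of Table II require close-coupling calculations that include the omitted rotational levels and the hyperfine structure.

## Appendix A: Derivation of the pair interaction and proof of Theorem 2

**Interaction.** Define

$$
Z=d_g|g\rangle\langle g|+d_e\big(|e\rangle\langle e|+|\bar e\rangle\langle\bar e|\big).
$$

Let $(X,Y)=(d_t|e\rangle\langle g|,\ d_t|\bar e\rangle\langle g|)$ for an ascending transition, and take the adjoints for a descending one. With $\boldsymbol e_\pm=(\hat x\pm i\hat y)/\sqrt2$ and a suitable choice of phases, the energy-raising part of the dipole operator is $X\boldsymbol e_-+Y\boldsymbol e_+$. The microwave couples to $X+X^\dagger$ with the same phase for both species, so both Rabi frequencies may be taken positive.

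The dipolar tensor $\mathsf T=1-3\hat{\boldsymbol r}\hat{\boldsymbol r}$ satisfies

$$
\boldsymbol e_+\!\cdot\mathsf T\boldsymbol e_-=-\tfrac12(1-3\cos^2\theta),\qquad
\boldsymbol e_\pm\!\cdot\mathsf T\boldsymbol e_\pm=-\tfrac32\sin^2\theta\,e^{\pm2i\phi}.
$$

Marking the second molecule with primes, the terms that are static in the rotating frame are

$$
\begin{aligned}
W={}&(1-3\cos^2\theta)\Big[ZZ'-\tfrac12\big(XX'^\dagger+YY'^\dagger+{\rm h.c.}\big)\Big]\\
&-\tfrac32\sin^2\theta\Big[e^{-2i\phi}\big(XY'^\dagger+Y^\dagger X'\big)+{\rm h.c.}\Big].
\end{aligned}\tag{A1}
$$

In $|+\rangle$ we have $\langle Z\rangle=p$, $\langle X\rangle=q$ and $\langle Y\rangle=0$, which gives Eq. (3).

The form of Eq. (3) does not depend on the truncation. In the frame rotating about $\hat z$, the full rotor Hamiltonian is time independent and real, with both fields in the $xz$ plane. A nondegenerate eigenstate thus has $\langle d_y\rangle=0$. The period-averaged first-order DDI has the form (3), with $G_{ab}=\langle d_z\rangle_a\langle d_z\rangle_b-\frac12\langle d_x\rangle_a\langle d_x\rangle_b$.

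**Absence of nodes.** We show that, in every direction, $W|++\rangle$ has a component in which *both* molecules have left $|+\rangle$. For transitions of the same type,

$$
\begin{aligned}
|\langle -,\bar e|W|++\rangle|&=\tfrac32\sin^2\theta\;d_td_t'\,s^2c',\\
\langle --|W|++\rangle&=(1-3\cos^2\theta)\Big[(d_e-d_g)(d_e'-d_g')\,csc's'+\tfrac12d_td_t'\big(c^2s'^2+s^2c'^2\big)\Big].
\end{aligned}
$$

The first element vanishes only on the $z$ axis. The second is nonzero there, by $c^2s'^2+s^2c'^2\ge2csc's'$ and Eq. (6). For identical species the corresponding inequality holds automatically. For transitions of opposite type,

$$
\begin{aligned}
|\langle -,\bar e|W|++\rangle|&=\tfrac32\sin^2\theta\;d_td_t'\,c^2c',\\
\langle\bar e,\bar e|W|++\rangle&=-\tfrac12(1-3\cos^2\theta)\,d_td_t'\,cc',
\end{aligned}
$$

and these have no common zero. By compactness, the norm of the component with both molecules outside $|+\rangle$ has a positive minimum. In particular $w_0>0$.

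**Part (a).** The largest eigenvalue of $D+V$ is at least its expectation value in $|+\cdots+\rangle$. At compensation this value is zero by Eq. (3). The kinetic energy, including the derivatives of the internal state, is nonnegative. A state that follows $U$ therefore has nonnegative energy.

**Part (b).** Restrict $D+W/r^3$ to the span of $|++\rangle$ and $W|++\rangle$, and subtract the first-order energy. The resulting $2\times2$ matrix has first diagonal element zero and off-diagonal element $w/r^3$. Its second diagonal element is at least $-\beta$, where $\beta=\bar\delta+2\|W\|/r^3$. Its upper eigenvalue is therefore at least

$$
\sqrt{\beta^2/4+w^2/r^6}-\beta/2\ \ge\ \frac{w^2/r^6}{\beta+w/r^3}.
$$

Since $w_0\le w\le\|W\|$, Eq. (7) follows.

For $r^3\le M/\bar\delta$, Eq. (7) and the second bound in Eq. (8) give $U\ge0$. For larger $r$, put $a_d=\mu G_{ab}/\hbar^2$. Then

$$
2\mu U/\hbar^2\ge-4a_dP_2(\cos\theta)/r^3+R^4/2r^6 .
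$$

Any smooth positive function $\Phi$ on the sphere satisfies $-\nabla_S^2+(\nabla_S^2\Phi)/\Phi\ge0$ as an operator. Take $\Phi=\exp(2a_dP_2/3r)$ and use $|\nabla_SP_2|^2\le9/4$. This gives

$$
-\nabla_S^2-4a_dP_2/r\ge-a_d^2/r^2 .
$$

Hardy's inequality bounds the radial kinetic term below by $1/4r^2$. In units of $\hbar^2/2\mu$, the total at these larger radii is at least

$$
\frac1{4r^2}-\frac{a_d^2}{r^4}+\frac{R^4}{2r^6}\ \ge\ \frac{R^2/\sqrt2-a_d^2}{r^4}\ \ge\ 0,
$$

by the first bound in Eq. (8). ∎

## Appendix B: Proof of Theorem 1

We use $|g\rangle=|\tilde N,0\rangle$ and $|e\rangle=|\tilde N+1,+1\rangle$, with a different large $\tilde N$ for each species. In this appendix $\theta$ is the polar angle of the rotor.

**Energies.** Let $\lambda$ be a Stark energy in units of $b$, with $m=0$ or $1$. Put $x=d{\rm E}_{\rm dc}/b$, $\nu=\tilde N+\frac12$, $k^2=\lambda+\frac14$ and $y=x/k^2$. For $x\le\nu^2/4$, the bound $|k^2-\nu^2|\le x$ gives $y\le1/3$. The polar wave function multiplied by $\sqrt{\sin\theta}$ obeys

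$$
-u''+\frac{m^2-1/4}{\sin^2\theta}\,u=k^2\rho^2u,\qquad \rho=\sqrt{1+y\cos\theta}.
$$

Make the Liouville transformation

$$
\ell(y)=\frac1\pi\int_0^\pi\rho\,d\theta=1-\frac{y^2}{16}+O(y^4),\qquad
\zeta=\frac1\ell\int_0^\theta\rho\,d\theta',\qquad v=\rho^{1/2}u .
$$

On $0<\zeta<\pi$ it gives

$$
-v_{\zeta\zeta}+\Big[\frac{m^2-1/4}{\sin^2\zeta}+J_y(\zeta)\Big]v=k^2\ell^2v,
$$

$$
J_y=(m^2-\tfrac14)\Big(\frac{\ell^2}{\rho^2\sin^2\theta}-\frac1{\sin^2\zeta}\Big)+\frac{(\rho^{1/2})_{\zeta\zeta}}{\rho^{1/2}} .
$$

Since $\rho$ is even about both endpoints, the poles in $J_y$ cancel, and $J_y$ is bounded uniformly for $y\le1/3$.

The function $v$ has the regular endpoint behavior and $\tilde N-m$ interior zeros. It is therefore the corresponding eigenfunction of a bounded perturbation of the associated Legendre operator. The min-max principle gives $k^2\ell(y)^2=\nu^2+O(1)$, and hence

$$
\lambda=\nu^2F(x/\nu^2)+O(1).
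$$

Here $F(\eta)=1+\eta^2/8+O(\eta^4)$ is the analytic solution of $F\,\ell(\eta/F)^2=1$. With $n=\tilde N+1$, the transition frequency is

$$
\hbar\omega_a/b=2n\,f(x/n^2)+O(1),\qquad f=F-\eta F'=1-\eta^2/8+O(\eta^4),\tag{B1}
$$

uniformly for small $\eta=x/n^2$.

**Dipoles.** The level spacing is of order $\nu$, so the normalized $v$ differs from the Legendre eigenfunction by $O(1/\nu)$ in $L^2$. Up to sign, that eigenfunction is

$$
\sqrt{2/\pi}\,\cos(\nu\zeta-\pi/4-m\pi/2)+o(1)
$$

uniformly on compact subintervals [21]. Normalization extends this statement to $L^2$. Thus $v_g^2$ and $v_e^2$ tend weakly to $1/\pi$, and $v_gv_e$ tends weakly to $\sin\zeta/\pi$. As $n\to\infty$, uniformly for small $\eta$,

$$
\frac{d_g}{d},\ \frac{d_e}{d}\to\frac{\int\rho^{-1}\cos\theta\,d\theta}{\int\rho^{-1}d\theta}=-\frac\eta4+O(\eta^3),
$$

$$
\frac{d_t}{d}\to\frac{\int\rho^{-1}\sin\theta\sin\zeta\,d\theta}{\sqrt2\int\rho^{-1}d\theta}=\frac1{2\sqrt2}+O(\eta).
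$$

Fix a compact interval of sufficiently small positive $\eta$. For large $n$ we then have $d_g,d_e<0$ and $4d_gd_e<d_t^2$. Equation (4) with $\sigma=-1$ has a positive root that depends continuously on the field. Equation (6) holds because $d_e-d_g\to0$.

**Crossing.** Assume $d_Ab_A>d_Bb_B$. For a large parameter $S$, let $n_a$ be the integer nearest to $S\beta_a/b_a$, with $\beta_B=1$, and put ${\rm E}_{\rm dc}=S^2z$. By Eq. (B1),

$$
\frac{\hbar(\omega_A-\omega_B)}{2S}\to\beta_A\,f\big(d_Ab_Az/\beta_A^2\big)-f(d_Bb_Bz).
$$

Choose a small $z_2>0$ at which this limit is negative for $\beta_A=1$. Next choose $\beta_A>1$ close enough to 1 that it stays negative. The limit is positive at $z=0$, and hence at some $z_1\in(0,z_2)$.

Now fix a large $S$. Then $\omega_A-\omega_B$ has opposite signs at $z_1$ and $z_2$, while $\kappa_A$ and $\kappa_B$ are continuous between them. For all small ${\rm E}_{\rm ac}$, the function $\omega_A-\omega_B+(\kappa_A-\kappa_B){\rm E}_{\rm ac}$ also changes sign. Any zero gives a compensated setting. ∎

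## Appendix C: Proof of Theorem 3

**Expansion.** Measure lengths in units of $\xi^{1/2}r_c$ and energies in units of $E_0$. Divide $D$ by $\delta$ and $W$ by $w_0$. With $\varepsilon=\xi^{-3/2}$ and mass-scaled coordinates $\boldsymbol x$,

$$
H=T+\varepsilon^{-1}V+\varepsilon^{-2}D,\qquad T=-\nabla^2+V_{\rm trap}.\tag{C1}
$$

Let $P$ project onto $|+\cdots+\rangle$, and put $Q=1-P$ and $\mathcal G=(-D)^{-1}Q\ge0$. Compensation means $PVP=0$. Define

$$
K=T+PV\mathcal GVP=-\nabla^2+u.\tag{C2}
$$

We seek formal series $\sum\varepsilon^j\Psi_j$ and $\sum\varepsilon^j\mathcal E_j$ for an eigenfunction and its energy. Write $\psi_j=P\Psi_j$ and $\varphi_j=Q\Psi_j$. Start from $K\psi_0=\mathcal E_0\psi_0$ and $\varphi_0=0$, and set terms with negative index to zero. The $Q$ and $P$ parts of the eigenvalue equation hold order by order if

$$
\begin{aligned}
\varphi_j&=\mathcal G\Big[V\Psi_{j-1}+T\Psi_{j-2}-\sum_{i+l=j-2}\mathcal E_i\Psi_l\Big],\\
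f_j&=PV\mathcal G\Big[V\varphi_j+T\varphi_{j-1}-\sum_{i+l=j-1}\mathcal E_i\varphi_l\Big],\\
(K-\mathcal E_0)\psi_j&=\sum_{i=1}^j\mathcal E_i\psi_{j-i}-f_j .
\end{aligned}\tag{C3}
$$

For $j\ge1$ we take $\psi_j\perp\psi_0$ and $\mathcal E_j=\langle\psi_0,f_j\rangle$. Each step preserves the exchange symmetry.

**Properties of $K$.** Let $\Lambda=(1+|\boldsymbol x|^2+\sum_{i<j} r_{ij}^{-6})^{1/2}$. The component of $V|+\cdots+\rangle$ in which exactly molecules $i$ and $j$ have left $|+\rangle$ comes from $W_{ij}$ alone. These components are mutually orthogonal and have no nodes (App. A). Since $\mathcal G\ge Q/\|D\|$, it follows that

$$
C^{-1}\Lambda^2\le1+u\le C\Lambda^2 .
$$

Cauchy estimates give, for every multi-index $\beta$,

$$
|\partial^\beta V|\le C^{1+|\beta|}\beta!\,\Lambda^{1+|\beta|/3},\qquad
|\partial^\beta u|\le C^{1+|\beta|}\beta!\,\Lambda^{2+|\beta|/3}.\tag{C4}
$$

We also have $|\nabla\Lambda|\le C\Lambda^{4/3}$ and $|\partial^2\Lambda|\le C\Lambda^{5/3}$.

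The operator $K$ is essentially self-adjoint on smooth functions supported where $\Lambda$ is bounded. To see this, suppose $(K+z)f=0$ with $f\in L^2$ and $z$ large. Let $\vartheta=\Lambda^{-1}\chi(\Lambda/t)$, with $\chi$ a smooth cutoff. As $t\to\infty$,

$$
\int(u+z)\vartheta^2|f|^2\le\int|\nabla\vartheta|^2|f|^2\le C\int\Lambda^{2/3}\vartheta^2|f|^2+o(1),
$$

which forces $f=0$. The resolvent of $K$ is compact because $u\to\infty$ with $\Lambda$.

Integration by parts gives

$$
\|(K+1)v\|^2=\|\nabla^2v\|^2+\|(u+1)v\|^2+2\|(u+1)^{1/2}\nabla v\|^2-\langle v,(\nabla^2u)v\rangle .
$$

Since $|\nabla^2u|\le C\Lambda^{8/3}\le\frac12(u+1)^2+C$, we obtain

$$
\sum_{|\alpha|\le2}\|\Lambda^{2-|\alpha|}\partial^\alpha v\|\le C\big(\|Kv\|+\|v\|\big)\tag{C5}
$$

whenever $v$ and $Kv$ are in $L^2$.

**Weighted estimates.** Fix a truncation order $n$ and put $\Gamma=(Ln)^{3/2}$, where $L$ is a large constant. For real $0\le k\le n+2$ define

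$$
\|f\|_k=\sup_{b\ge0,\ b+|\alpha|\le k}\Gamma^{-b-|\alpha|}\|\Lambda^b\partial^\alpha f\| .
$$

All constants below are independent of $n$ and $k$.

Consider a term of a Leibniz expansion in which $\beta$ derivatives fall on $V$ or $u$. By Eq. (C4) and $\binom\alpha\beta\beta!\le|\alpha|^{|\beta|}$, its coefficient is at most $C(Cn)^{|\beta|}$, while its index $b+|\alpha|$ drops by $2|\beta|/3$. Each such derivative therefore contributes a factor $Cn\Gamma^{-2/3}=C/L$. The same holds for one or two derivatives falling on $\Lambda^b$. Summing the geometric series gives

$$
\|Vf\|_k\le C\Gamma\|f\|_{k+1},\qquad\|Tf\|_k\le C\Gamma^2\|f\|_{k+2}.\tag{C6}
$$

Next apply Eq. (C5) to $v=\Lambda^b\partial^\alpha f$ with $b+|\alpha|\le k$. Every commutator term has index at most $k+4/3$ and contains at least one factor $C/L$. Indices below 2 are controlled by Eq. (C5) for $f$ itself and by interpolation. Hence

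$$
\|f\|_{k+2}\le C\big(\Gamma^{-2}\|(K-\mathcal E_0)f\|_k+\|f\|+L^{-1}\|f\|_{k+4/3}\big).
$$

Starting from $\|f\|_2<\infty$, this first shows, in steps of $2/3$, that $\|f\|_{k+2}$ is finite whenever $\|(K-\mathcal E_0)f\|_k$ is. Fixing $L$ large then lets us absorb the last term:

$$
\|f\|_{k+2}\le C\big(\Gamma^{-2}\|(K-\mathcal E_0)f\|_k+\|f\|\big).\tag{C7}
$$

**Growth of the series.** For $0\le j\le n$ let

$$
k_j=n+2-j,\qquad y_j=\Gamma^{-j}\big(\|\Psi_j\|_{k_j}+|\mathcal E_j|\big).
$$

Equation (C7) gives $1\le y_0\le C$. Equations (C3) and (C6) give

$$
\Gamma^{-j}\|\varphi_j\|_{k_j}\le C\Big(y_{j-1}+y_{j-2}+\sum_{i+l=j-2}y_iy_l\Big).
$$

We also have

$$
\Gamma^{-2}\|f_j\|_{k_j-2}+\|(K+1)^{-1}f_j\|\le C\|\varphi_j\|_{k_j}+C\Gamma^j\Big(y_{j-1}+\sum_{i+l=j-1}y_iy_l\Big).
$$

The first term on the left is bounded by Eq. (C6). For the second, pair $f_j$ with $v=(K+1)^{-1}v_0$, where $\|v_0\|=1$. By Eq. (C5), $\Lambda^2v$ and $\nabla(Vv)$ are bounded in $L^2$. One integration by parts then bounds the term containing $T$ by $C\Gamma\|\varphi_{j-1}\|_1$. The remaining terms need only the $L^2$ norms of the $\varphi_l$.

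Because $\mathcal E_0$ is simple and isolated in its sector,

$$
|\mathcal E_j|+\|\psi_j\|\le C\Big(\|(K+1)^{-1}f_j\|+\sum_{i=1}^{j-1}|\mathcal E_i|\,\|\psi_{j-i}\|\Big).
$$

Combining these bounds with Eq. (C7) yields

$$
y_j\le C\sum_{\substack{i,l<j\\ j-2\le i+l\le j}}y_iy_l .
$$

The series $\sum_{j\ge1}y_jz^j$ is thus majorized by the solution of

$$
\mathcal Y=C\big[(z+z^2)(C+\mathcal Y)^2+\mathcal Y^2\big],\qquad\mathcal Y(0)=0 .
$$

This solution is analytic near $z=0$ by the implicit function theorem. Therefore $y_j\le C_1^{j+1}$, with $C_1\ge2$ independent of $n$.

**Truncation.** Take the largest $n$ for which $2C_1\varepsilon\Gamma\le1$. Then $n$ is asymptotically proportional to $\varepsilon^{-2/3}=\xi$. Let $\Psi^{(n)}$ and $\mathcal E$ be the two series summed through order $n$. The expression $\varepsilon^2(H-\mathcal E)\Psi^{(n)}$ vanishes through order $\varepsilon^n$, and the remaining terms have total norm at most $Cn2^{-n}$.

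Multiply $\Psi^{(n)}$ by a smooth function of $\Lambda/\Gamma$ that equals 1 for $\Lambda\le2\Gamma$ and 0 for $\Lambda\ge4\Gamma$. For $|\alpha|\le1$, the definition of the norms gives

$$
\varepsilon^j\,\|\mathbf 1_{\Lambda\ge2\Gamma}\,\partial^\alpha\Psi_j\|\le C\Gamma\,2^{-j}\,2^{-(k_j-1)}\le C\Gamma\,2^{-n}.
$$

The cutoff therefore changes the state and the residual by at most $2^{-n}$ times a power of $\xi$. Each $\Psi_j$ is independent of $\varepsilon$, and $\varepsilon^j\|\Psi_j\|\le C_12^{-j}$. Dominated convergence shows that the cut-off state tends to $\Psi_0$. After normalization we have a smooth, compactly supported $\Psi$ with

$$
\|(H-\mathcal E)\Psi\|\le Ce^{-\gamma\xi}.
$$

Since $\langle\Psi,H\Psi\rangle$ is real, $\mathcal E$ may be replaced by its real part.

Where some $r_{ij}<r_c$ we have $\Lambda>1/\varepsilon\ge4\Gamma$, so $\Psi$ vanishes. The residual is thus the same for any short-range dynamics. For an evolution that does not increase the norm, Duhamel's formula gives

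$$
\|\Psi(t)-e^{-i\mathcal Et}\Psi\|\le Ct\,e^{-\gamma\xi}.
$$

Restoring units gives Eq. (10). ∎

## Appendix D: Evaluation of the working points

In units of $b$, the Stark Hamiltonian is tridiagonal. Its diagonal elements are $N(N+1)$ and its off-diagonal elements are $-x\,t_N$, where

$$
t_N^2=\frac{(N+1)^2-m^2}{(2N+1)(2N+3)}.
$$

Its eigenvalues and normalized eigenvectors $(a_N)$ follow from rapidly convergent continued fractions. The static dipole is $2d\sum_Nt_Na_Na_{N+1}$, and

$$
d_t=\frac d{\sqrt2}\left|\sum_Na^g_N\left[\sqrt{\frac{(N+1)(N+2)}{(2N+1)(2N+3)}}\;a^e_{N+1}-\sqrt{\frac{N(N-1)}{(2N-1)(2N+1)}}\;a^e_{N-1}\right]\right| .
$$

For mixture 2, these give $\omega_A/2\pi=9349.9$ MHz and $\omega_B/2\pi=9353.0$ MHz. The slopes are $\kappa_A/2\pi=-0.239$ and $\kappa_B/2\pi=-0.377$ MHz per V/cm. Equation (5) then gives ${\rm E}_{\rm ac}\approx23$ V/cm.

The two lines of Eq. (A1) map $|++\rangle$ to orthogonal states, since they create an even and an odd number of dark molecules, respectively. At compensation it follows that

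$$
w(\theta)^2=\tfrac14w_\parallel^2(1-3\cos^2\theta)^2+\tfrac94w_m^2\sin^4\theta,\qquad
w_0^{-2}=w_\parallel^{-2}+w_m^{-2}.
$$

Here $w_\parallel=\|W(\hat z)|++\rangle\|$. The magic-angle value is $w_m=d_td_t'(s^2c'^2+c^2s'^2)^{1/2}$ for transitions of the same type, and $w_m=\sqrt2\,d_td_t'cc'$ for transitions of opposite type.
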